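# A short proof of Gitik's theorem on blowing up a power with short extenders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume GCH, and let $\kappa$ be the limit of cardinals $\kappa_n$ carrying extenders of length $\kappa_n^{+n+2}$. Gitik proved that some cardinal-preserving extension satisfies $2^\kappa=\kappa^{++}$ and GCH below $\kappa$. We give a short, self-contained proof. It uses one forcing with an explicit order, in place of a preparation forcing and its quotient. It uses one closure point for each $n$, in place of the hierarchy of good ordinals.

## 1. Introduction

**Theorem** (Gitik [G1, Theorem 3.10]). *Assume GCH. Let $\kappa_0<\kappa_1<\cdots$ have supremum $\kappa$, and put $\lambda_n=\kappa_n^{+n+2}$. Suppose that for each $n$ there is an elementary embedding $j_n:V\to M_n$, with $M_n$ transitive, such that*
$$\operatorname{crit}(j_n)=\kappa_n,\qquad j_n(\kappa_n)\ge\lambda_n,\qquad {}^{<\kappa_n}\lambda_n\subseteq M_n. \tag{H}$$
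*Then there is a forcing which preserves cardinals and cofinalities, adds no bounded subsets of $\kappa$, and forces $2^\kappa=\kappa^{++}$. In particular, GCH still holds below $\kappa$.*

In [G1] the hypothesis is written $o(\kappa_n)=\lambda_n+1$. It is used to fix an extender, that is, a $\kappa_n$-directed system of ultrafilters on $\kappa_n$, of length $\lambda_n$. The ultrapower by this system satisfies (H). Indeed, by directedness, fewer than $\kappa_n$ elements of $M_n$ can be written as $j_n(g_i)(\alpha)$ with a single $\alpha$, so their sequence belongs to $M_n$.

Thus the theorem applies to every $\kappa$ of cofinality $\omega$ such that $\{\alpha<\kappa:o(\alpha)\ge\alpha^{+n}\}$ is unbounded in $\kappa$ for all $n$. Gitik and Mitchell [GMi] proved the corresponding lower bound.

### Previous proofs

The original proof [G1] builds on the long extender forcing of Gitik and Magidor [GMa]. Gitik gave a streamlined version in [G2], where he also obtained wider gaps, and Gitik and Unger [GU] wrote an exposition. Merimovich [M2] showed that the final forcing is itself of Prikry type.

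The simplest proof known to me is that of [G2] and [GU]. The comparison below is with [G1] and with the accounts of that later proof in [G4, §1] and [BN, §3]. The proof has four parts.

1. One develops first-order types in expansions of the structures $H(\chi^{+k})$, and a hierarchy of *$k$-good ordinals*. One proves that good ordinals are plentiful, and tracks their degrees of goodness when conditions are extended or amalgamated.
2. One defines a preparation forcing. One proves its Prikry property and a factorization, and then that it preserves $\kappa^+$. This forcing collapses $\kappa^{++}$.
3. One defines an equivalence relation on conditions, and a second order by finite zigzags of extensions and equivalences. One proves that the first order projects to the second.
4. One proves the $\kappa^{++}$-chain condition for the second order.

### What is new

The theorem is not new. The contribution is a proof with the following simplifications.

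* **No hierarchy of good ordinals.** We fix one closure point $\delta_n<\lambda_n$ for each $n$. To amalgamate two conditions, we first move the one ordinal at which reflection is needed onto $\delta_n$ (Lemma 3). So we never prove that any other ordinal reflects, or that reflection survives copying. The same lemma gives both the chain condition and the supply of new sequences. Lemmas 1–3 below take the place of Lemmas 2.0–2.4, 2.5.1, 2.7, 2.8, 2.8.1, 2.14 and 2.18 of [G1].
* **No preparation forcing, quotient or projection.** There is one forcing. Its order is defined in one line and is visibly transitive.
* **One fusion argument.** Lemma 8 gives the preservation of both $\kappa^+$ and the bounded subsets of $\kappa$. Conditions have no length, and no factorization is needed.
* **No auxiliary structures.** Types are defined from the ultrafilters by a one-line recursion. There are no languages, codes, maximal coordinates or commuting systems of projections.

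Several ideas are inherited. The combination of Prikry and Cohen parts comes from [GMa]. Order-preserving assignments, compared by types whose depth tends to infinity, are the central idea of [G1]. Measures on sets of functions are used as in Merimovich [M1]. Our types are the back-and-forth types of Fraïssé and Karp. Comparison with the type of a fixed ordinal occurs in [G3, Definition 1.4.2], where it selects inaccessibles for a wide-gap construction.

The proof uses only textbook facts about forcing and elementary embeddings. "Almost all" means all but finitely many, and $q\le p$ means that $q$ is stronger.

## 2. Types

Fix $n$ throughout this section. A *tuple* is a sequence of ordinals below $\lambda_n$ of length less than $\kappa_n$. For a tuple $x$ of length $\eta$, let
$$W_x=\{B\subseteq{}^\eta\kappa_n : x\in j_n(B)\}.$$
By (H), this is a $\kappa_n$-complete ultrafilter on ${}^\eta\kappa_n$, possibly principal. If $\sigma:\zeta\to\eta$ with $\zeta<\kappa_n$, then $j_n(\sigma)=\sigma$. Hence
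$$W_{x\circ\sigma}\text{ is the image of }W_x\text{ under }z\mapsto z\circ\sigma. \tag{1}$$

Define
$$\operatorname{tp}_0(x)=W_x,\qquad \operatorname{tp}_{k+1}(x)=\bigl(\operatorname{tp}_k(x),\ \{\operatorname{tp}_k(x^\frown u):u\text{ a tuple}\}\bigr).$$
Write $x\equiv_k y$ if $\operatorname{tp}_k(x)=\operatorname{tp}_k(y)$. Equivalent tuples have the same length, and $\equiv_{k+1}$ refines $\equiv_k$. By GCH and induction, $\operatorname{tp}_k$ takes at most $\kappa_n^{+k+2}$ values.

**Lemma 1.**

(a) *If $x\equiv_k y$, then $x\circ\sigma\equiv_k y\circ\sigma$ for every $\sigma$ as above.*

(b) *There is $\delta_n<\lambda_n$ with the following property. If $k<n$, $x$ is a tuple from $\delta_n$ and $u$ is any tuple, then $x^\frown u\equiv_k x^\frown v$ for some tuple $v$ from $\delta_n$.*

*Proof.* (a) For $k=0$, use (1). Suppose $x\equiv_{k+1}y$. By induction, $x\circ\sigma\equiv_k y\circ\sigma$. Given $u$, choose $v$ with $x^\frown u\equiv_k y^\frown v$. Reindexing both sides gives $(x\circ\sigma)^\frown u\equiv_k(y\circ\sigma)^\frown v$, again by induction. The same holds with $x$ and $y$ exchanged.

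(b) For $\xi<\lambda_n$, there are at most $\kappa_n^{+n+1}$ triples $(k,x,\operatorname{tp}_k(x^\frown u))$ with $k<n$ and $x$ a tuple from $\xi$. Choose one witness $u$ for each triple. Since $\lambda_n$ is regular, all entries of these witnesses lie below some $h(\xi)<\lambda_n$. Let $\delta_n$ be a closure point of $h$ of cofinality $\kappa_n$. This works because every tuple from $\delta_n$ is bounded in $\delta_n$. ∎

Fix such a $\delta_n$. We now index tuples by ordinals below $\kappa^{++}$. An *$n$-map* is a partial function from $\kappa^{++}$ to $\lambda_n$ of size less than $\kappa_n$. Let $X_n$ be the set of all functions from $\kappa^{++}$ to $\kappa_n$.

For an $n$-map $a$, take a bijection $e$ from an ordinal onto $\operatorname{dom}a$, and put
$$U_n(a)=\bigl\{\{t\in X_n:t\circ e\in B\}:B\in W_{a\circ e}\bigr\}.$$
Write $a\equiv_k b$ if $\operatorname{dom}a=\operatorname{dom}b$ and $a\circ e\equiv_k b\circ e$. By (1) and Lemma 1(a), neither definition depends on $e$.

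Thus $U_n(a)$ is a $\kappa_n$-complete ultrafilter in the algebra of subsets of $X_n$ that depend only on the coordinates in $\operatorname{dom}a$. In particular, $U_n(\emptyset)=\{X_n\}$. By (1), $a\subseteq b$ implies $U_n(a)\subseteq U_n(b)$. For $\alpha,\beta\in\operatorname{dom}a$,
$$a(\alpha)<a(\beta)\iff\{t:t(\alpha)<t(\beta)\}\in U_n(a). \tag{2}$$

The rest of the proof uses only three facts about $\equiv_k$ on $n$-maps.

* **(T1)** If $a\equiv_k b$, then $U_n(a)=U_n(b)$, and $a{\restriction}z\equiv_k b{\restriction}z$ for every $z$. If $a$ is strictly increasing, so is $b$.
* **(T2)** If $a\equiv_{k+1}b{\restriction}\operatorname{dom}a$, then there is $b'\supseteq a$ with $b'\equiv_k b$.
* **(T3)** If $k<n$, $a\subseteq b$ and $\operatorname{ran}a\subseteq\delta_n$, then there is $b'\supseteq a$ with $b'\equiv_k b$ and $\operatorname{ran}b'\subseteq\delta_n$.

Fact (T1) follows from Lemma 1(a) and (2). For the other two, enumerate $\operatorname{dom}b$ with $\operatorname{dom}a$ listed first. Then (T2) follows from the definition of $\operatorname{tp}_{k+1}$, and (T3) is Lemma 1(b).

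## 3. Assignments

An *assignment* is a sequence $a=\langle a_n:n<\omega\rangle$ in which each $a_n$ is a strictly increasing $n$-map, possibly empty. Put
$$d(a)=\bigcup_n\operatorname{dom}a_n,\qquad a{\restriction}\beta=\langle a_n{\restriction}\beta:n<\omega\rangle.$$
For $\beta<\kappa^{++}$, let $\delta^\beta$ be the assignment whose $n$th map is $\{(\beta,\delta_n)\}$.

Define
$$a\sqsubseteq b\iff\text{for every }k,\ \text{for almost all }n,\quad a_n\equiv_k b_n{\restriction}\operatorname{dom}a_n.$$
By (T1), this is a preorder. It is unaffected by changing finitely many maps. If $a\sqsubseteq b$, then for almost all $n$ we have $\operatorname{dom}a_n\subseteq\operatorname{dom}b_n$ and $U_n(a_n)\subseteq U_n(b_n)$. Write $a\sim b$ if $a\sqsubseteq b\sqsubseteq a$.

**Lemma 2.** *If $a\sqsubseteq b$, then there is $b'\sim b$ with $a_n\subseteq b'_n$ for all $n$.*

*Proof.* Let $k_n$ be the largest $k\le n$ with $a_n\equiv_{k+1}b_n{\restriction}\operatorname{dom}a_n$. It exists for almost all $n$, and $k_n\to\infty$. For these $n$, use (T2) to choose $b'_n\supseteq a_n$ with $b'_n\equiv_{k_n}b_n$. For the other $n$, put $b'_n=a_n$. ∎

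An *amalgam* of $a$ and $b$ is an assignment $c$ such that $a\sqsubseteq c$, $b\sqsubseteq c$, and $\operatorname{dom}c_n=\operatorname{dom}a_n\cup\operatorname{dom}b_n$ for almost all $n$. The next lemma is the main step.

**Lemma 3.** *If $\delta^\beta\sqsubseteq b$, $d(a)\subseteq\beta$ and $b{\restriction}\beta\sqsubseteq a$, then $a$ and $b$ have an amalgam.*

*Proof.* By Lemma 2, there is $b'\sim b$ with $b'_n(\beta)=\delta_n$ for all $n$. Since $b'_n$ is increasing, $b'_n{\restriction}\beta$ has range in $\delta_n$.

We have $b'{\restriction}\beta\sim b{\restriction}\beta\sqsubseteq a$. So Lemma 2 gives $a'\sim a$ with $b'_n{\restriction}\beta\subseteq a'_n$ for all $n$. For $n\ge1$, (T3) gives $a''_n\equiv_{n-1}a'_n$ which extends $b'_n{\restriction}\beta$ and has range in $\delta_n$.

For almost all $n$ we have $\operatorname{dom}a''_n=\operatorname{dom}a_n\subseteq\beta$. For these $n$, put $c_n=a''_n\cup b'_n$. Below $\beta$ this is $a''_n$, with values less than $\delta_n$. From $\beta$ on it is $b'_n$, with values at least $\delta_n$. So $c_n$ is a strictly increasing $n$-map. Put $c_n=\emptyset$ for the other $n$. Then $c$ is an amalgam. ∎

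## 4. The forcing

A *condition* in $\mathbb P$ is a sequence $p=\langle(a_n,A_n,f_n):n<\omega\rangle$ such that:

* **(C1)** $a=\langle a_n:n<\omega\rangle$ is an assignment, and $\delta^\beta\sqsubseteq a$ for every $\beta\in d(a)$.
* **(C2)** $A_n\in U_n(a_n)$.
* **(C3)** $f_n$ is a partial function from $\kappa^{++}\setminus\operatorname{dom}a_n$ to $\kappa_n$, of size at most $\kappa$.

We attach a superscript $p$ to the components when needed. Put
$$\operatorname{supp}p=d(a)\cup\bigcup_n\operatorname{dom}f_n,\qquad [p]_n=\{t\in A_n:f_n\subseteq t\}.$$
The support has size at most $\kappa$. The set $[p]_n$ is nonempty and depends only on the coordinates in the support. The generic object will be an $\omega\times\kappa^{++}$ matrix, and $[p]_n$ describes the possibilities for row $n$.

The order is
$$q\le p\iff a^p\sqsubseteq a^q,\ \text{ and }\ f^p_n\subseteq f^q_n\ \text{ and }\ [q]_n\subseteq[p]_n\ \text{ for all }n.$$

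**Clause (C1) is inherited.** Suppose $c$ is an assignment, and each $\beta\in d(c)$ lies in $d(a^p)$ for some condition $p$ with $a^p\sqsubseteq c$. Then $\delta^\beta\sqsubseteq a^p\sqsubseteq c$, so $c$ satisfies (C1). This verifies (C1) every time we build a condition from other conditions below.

**Limits.** Write $q\le_m p$ if
$$a^q_n\supseteq a^p_n,\qquad A^q_n\subseteq A^p_n,\qquad f^q_n\supseteq f^p_n\qquad\text{for all }n,$$
and also $(a^q_n,A^q_n)=(a^p_n,A^p_n)$ for $n<m$. This implies $q\le p$, and it implies $q\le_{m'}p$ for $m'\le m$.

A $\le_m$-decreasing sequence of length less than $\kappa_m$ has a *limit*: at each level, take the union of the $a_n$, the intersection of the $A_n$, and the union of the $f_n$. This is a condition. For $n<m$ the pair $(a_n,A_n)$ is constant, and for $n\ge m$ we use the regularity of $\kappa_n$ and the $\kappa_n$-completeness of the ultrafilters. The limit is $\le_m$ every term.

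**Stems.** Let $S_n(p)=\{t{\restriction}\operatorname{dom}a_n:t\in A_n\}$, a set of size at most $\kappa_n$. A *stem of $p$ of length $m$* is an element $s$ of $\prod_{n<m}S_n(p)$. There are fewer than $\kappa_m$ of these.

Let $p^\frown s$ be obtained from $p$ by replacing level $n$ with $(\emptyset,X_n,f_n\cup s_n)$ for each $n<m$. Then $p^\frown s\le p$. If $q\le_m p$, then $q$ and $p$ have the same stems $s$ of length $m$, and $q^\frown s\le p^\frown s$ for each of them.

**Lemma 4.** *Let $p,q$ be conditions, and let $t_n\in[p]_n\cap[q]_n$ for every $n$. Let $c$ be an amalgam of $a^p$ and $a^q$ such that $\operatorname{dom}c_n$ is disjoint from $\operatorname{dom}(f^p_n\cup f^q_n)$ for almost all $n$. Put $z=\operatorname{supp}p\cup\operatorname{supp}q$. Then for all large $m$ the following is a common extension of $p$ and $q$:*
$$w_n=\begin{cases}(\emptyset,\ X_n,\ t_n{\restriction}z)&\text{if }n<m,\\ (c_n,\ A^p_n\cap A^q_n,\ f^p_n\cup f^q_n)&\text{if }n\ge m.\end{cases}$$

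*Proof.* Take $m$ so large that for all $n\ge m$ the disjointness holds, $\operatorname{dom}c_n=\operatorname{dom}a^p_n\cup\operatorname{dom}a^q_n$, and $A^p_n,A^q_n\in U_n(c_n)$. Each $f^p_n\cup f^q_n$ is a function, since it is contained in $t_n{\restriction}z$. So $w$ is a condition. We have $a^p,a^q\sqsubseteq c\sim a^w$. At every level, $f^w_n\supseteq f^p_n\cup f^q_n$ and $[w]_n\subseteq[p]_n\cap[q]_n$. ∎

**Lemma 5.** *If $r\le q$, then for all large $m$ there are $q'\le_m q$ and a stem $s$ of $q$ of length $m$ such that $q'{}^\frown s\le r$.*

*Proof.* By Lemma 2, choose $c\sim a^r$ with $a^q_n\subseteq c_n$ for all $n$. This is an amalgam of $a^q$ and $a^r$. Choose $t_n\in[r]_n\subseteq[q]_n$. Since $f^q_n\cup f^r_n=f^r_n$, Lemma 4 applies to $q$ and $r$. For each large $m$ it gives a condition $w\le r$.

For $n<m$, put
$$s_n=t_n{\restriction}\operatorname{dom}a^q_n,\qquad q'_n=\bigl(a^q_n,\ A^q_n,\ t_n{\restriction}(z\setminus\operatorname{dom}a^q_n)\bigr),$$
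where $z=\operatorname{supp}q\cup\operatorname{supp}r$. For $n\ge m$, put $q'_n=w_n$. Then $q'\le_m q$ and $q'{}^\frown s=w$. ∎

## 5. The chain condition

**Lemma 6.** *Suppose that $\operatorname{supp}p\subseteq\gamma$, and that $a^q_n{\restriction}\gamma\subseteq a^p_n$ and $f^q_n{\restriction}\gamma\subseteq f^p_n$ for all $n$. Then $p$ and $q$ are compatible.*

*Proof.* The unions $a^p_n\cup a^q_n$ and $f^p_n\cup f^q_n$ agree with the components of $p$ below $\gamma$, and with those of $q$ from $\gamma$ on. So they are functions with disjoint domains. The first is an $n$-map, though it need not be increasing.

The set $A^p_n\cap A^q_n$ belongs to $U_n(a^p_n\cup a^q_n)$. It is therefore nonempty and places no restriction on the coordinates in $\operatorname{dom}(f^p_n\cup f^q_n)$. Hence $[p]_n\cap[q]_n\ne\emptyset$.

By Lemma 4, it remains to find an amalgam of $a^p$ and $a^q$. If $d(a^q)\subseteq\gamma$, then $a^p$ is one. Otherwise let $\beta=\min(d(a^q)\setminus\gamma)$. Then $\delta^\beta\sqsubseteq a^q$ by (C1). Also $d(a^p)\subseteq\beta$, and $a^q{\restriction}\beta=a^q{\restriction}\gamma\sqsubseteq a^p$. So Lemma 3 applies. ∎

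**Lemma 7.** *$\mathbb P$ has the $\kappa^{++}$-chain condition.*

*Proof.* Let $\mathcal A$ be an antichain. For $\xi<\kappa^{++}$, call $\langle(a^q_n{\restriction}\xi,f^q_n{\restriction}\xi):n<\omega\rangle$ the *trace* of $q$ on $\xi$. There are at most $(\kappa^+)^\kappa=\kappa^+$ traces on $\xi$. Choose $\mathcal A_\xi\subseteq\mathcal A$ of size at most $\kappa^+$ which realizes every trace on $\xi$ realized in $\mathcal A$.

Take $\gamma<\kappa^{++}$ of cofinality $\kappa^+$ such that every member of $\bigcup_{\xi<\gamma}\mathcal A_\xi$ has support contained in $\gamma$. Given $q\in\mathcal A$, choose $\xi<\gamma$ with $\gamma\cap\operatorname{supp}q\subseteq\xi$. Choose $p\in\mathcal A_\xi$ with the same trace on $\xi$ as $q$. By Lemma 6, $p$ and $q$ are compatible, so $p=q$. Hence $\mathcal A=\bigcup_{\xi<\gamma}\mathcal A_\xi$, which has size at most $\kappa^+$. ∎

## 6. Fusion

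A subset of $\mathbb P$ is *open* if it is closed under extension.

**Lemma 8.** *Let $p\in\mathbb P$, and let $D_i\subseteq\mathbb P$ be open for $i<\kappa$. There is $q\le p$ with the following property. If $r\le q$ and $r\in D_i$, then for all large $m$ there is a stem $s$ of $q$ of length $m$ such that $q^\frown s$ belongs to $D_i$ and is compatible with $r$.*

*Proof.* Put $p_1=p$. In round $m\ge1$ we construct $p_{m+1}\le_m p_m$. List the pairs $(s,i)$ such that $s$ is a stem of $p_m$ of length $m$ and $i<\kappa_{m-1}$. There are fewer than $\kappa_m$ of them.

Run through the list, building a $\le_m$-decreasing sequence from $p_m$ and taking limits at limit steps. At the step for $(s,i)$, if the current condition has a $\le_m$-extension $p'$ with $p'{}^\frown s\in D_i$, pass to such a $p'$. Otherwise do nothing. Let $p_{m+1}$ be the limit of this sequence.

Let $q$ be the limit of the $\le_0$-decreasing sequence $\langle p_m:m\ge1\rangle$. Then $q\le_m p_{m+1}$ for every $m\ge1$.

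Suppose $r\le q$ and $r\in D_i$. For all large $m$ we have $i<\kappa_{m-1}$, and Lemma 5 gives $q'\le_m q$ and $s$ with $q'{}^\frown s\le r$. Then $q'{}^\frown s$ is a common extension of $r$ and $q^\frown s$, and it belongs to $D_i$. So $q'$ was an available choice at step $(s,i)$ of round $m$, and some $p'$ was chosen there. Since $q\le_m p'$, we have $q^\frown s\le p'{}^\frown s\in D_i$. ∎

**Lemma 9.**

(a) *The range of any function from $\kappa$ to the ordinals in the extension is contained in a set of $V$ that has size at most $\kappa$ in $V$.*

(b) *$\mathbb P$ adds no bounded subsets of $\kappa$.*

*Proof.* Let $p$ force that $\dot g$ is a function from $\kappa$ to the ordinals. Let $D_i$ be the set of conditions deciding $\dot g(i)$, and take $q\le p$ from Lemma 8.

(a) Suppose $r\le q$ forces $\dot g(i)=\xi$. Some $q^\frown s$ compatible with $r$ decides $\dot g(i)$, and it must give the same value $\xi$. There are only $\kappa$ pairs $(s,i)$, so there are at most $\kappa$ such values.

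(b) Suppose also that $p$ forces $\dot g$ to take values in $\{0,1\}$. Let $\mu<\kappa$ be an infinite cardinal. We find an extension of $q$ which decides $\dot g{\restriction}\mu$.

Fix $\ell$ with $\mu<\kappa_\ell$. Give each stem $s$ of $q$ the colour
$$\{(i,\varepsilon)\in\mu\times2:q^\frown s\Vdash\dot g(i)=\varepsilon\}.$$
There are at most $2^\mu<\kappa_\ell$ colours. The ultrafilter $U_n(a^q_n)$ induces a $\kappa_n$-complete ultrafilter on $S_n(q)$. Call its members *large*.

Fix $m>\ell$. We choose large sets $H^m_n\subseteq S_n(q)$ for $n=m-1,m-2,\dots,\ell$ in turn. Suppose that, for stems $s$ of length $m$ whose entries above $n$ lie in the sets already chosen, the colour depends only on $s{\restriction}(n+1)$. Each value of $s_n$ then determines a function from $\prod_{n'<n}S_{n'}(q)$ to the colours. Since $\kappa_n$ is inaccessible, there are fewer than $\kappa_n$ such functions. So the function is the same for all $s_n$ in some large set $H^m_n$, and on this set the colour depends only on $s{\restriction}n$.

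For $n\ge\ell$, let $H_n=\bigcap_{m>n}H^m_n$, which is large. Fix a stem $s^*$ of $q$ of length $\ell$, and put $H_n=\{s^*_n\}$ for $n<\ell$. For every $m$, the colour is constant on $\prod_{n<m}H_n$.

Obtain $q^*$ from $q^\frown s^*$ by shrinking $A^q_n$ to $\{t:t{\restriction}\operatorname{dom}a^q_n\in H_n\}$ for each $n\ge\ell$. If $q^\frown s$ is compatible with $q^*$, then $[q^\frown s]_n$ meets $[q^*]_n$ for all $n$. So each entry $s_n$ lies in $H_n$.

Now let $i<\mu$, and let $r_0,r_1\le q^*$ decide $\dot g(i)$. Lemma 8 gives stems $s^0,s^1$ of the same length such that $q^\frown s^e$ decides $\dot g(i)$ and is compatible with $r_e$, for $e=0,1$. Both stems have their entries in the sets $H_n$, so they have the same colour. Hence $r_0$ and $r_1$ give $\dot g(i)$ the same value. Therefore $q^*$ decides $\dot g(i)$ for every $i<\mu$. ∎

## 7. Proof of the theorem

Let $G\subseteq\mathbb P$ be generic.

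**Preservation.** Regular cardinals below $\kappa$ remain regular by Lemma 9(b). The cardinal $\kappa^+$ remains regular by Lemma 9(a), and larger regular cardinals remain regular by Lemma 7. So all cofinalities and cardinals are preserved. By Lemma 9(b), GCH still holds below $\kappa$.

**The upper bound.** Each $U_n(a_n)$ has size less than $\kappa$, so $|\mathbb P|\le(\kappa^{++})^\kappa=\kappa^{++}$. By Lemma 7, there are at most $(\kappa^{++})^{\kappa^+}=\kappa^{++}$ nice names for subsets of $\kappa$. Hence $2^\kappa\le\kappa^{++}$ in $V[G]$.

**The lower bound.** For $n<\omega$ and $\beta<\kappa^{++}$, the conditions with $\beta\in\operatorname{dom}f_n$ are dense: add a stem of length $n+1$, and then extend $f_n$ if necessary. So we can define $g_\beta\in\prod_n\kappa_n$ by
$$g_\beta(n)=f^p_n(\beta)\quad\text{for any }p\in G\text{ with }\beta\in\operatorname{dom}f^p_n.$$

Let $I=\{\beta:\delta^\beta\sqsubseteq a^p\text{ for some }p\in G\}$. If $\operatorname{supp}p\subseteq\beta<\kappa^{++}$, then Lemma 6 with $\gamma=\beta$ shows that $p$ is compatible with the condition
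$$\bigl\langle(\{(\beta,\delta_n)\},X_n,\emptyset):n<\omega\bigr\rangle.$$
By density, $I$ is unbounded in $\kappa^{++}$. So it has size $\kappa^{++}$.

Let $\alpha<\beta$ belong to $I$, and take $p\in G$ with $\delta^\alpha,\delta^\beta\sqsubseteq a^p$. For any $r\le p$, both $\alpha$ and $\beta$ lie in $\operatorname{dom}a^r_n$ for almost all $n$. By (2), we can extend $r$ by intersecting $A^r_n$ with $\{t:t(\alpha)<t(\beta)\}$ for all these $n$. So some $r\in G$ satisfies
$$[r]_n\subseteq\{t:t(\alpha)<t(\beta)\}\quad\text{for almost all }n.$$
For such an $n$, take $r'\le r$ in $G$ with $\alpha,\beta\in\operatorname{dom}f^{r'}_n$. Since $\emptyset\ne[r']_n\subseteq[r]_n$, we get $g_\alpha(n)<g_\beta(n)$.

Thus the $g_\beta$ for $\beta\in I$ are $\kappa^{++}$ distinct functions from $\omega$ to $\kappa$. Therefore $2^\kappa=\kappa^{++}$ in $V[G]$. ∎
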